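# Null polygons inside AdS₃: minimal areas at finite size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the area of minimal surfaces in $AdS_3$ that end on a null polygon with cusps at finite positions in the bulk. The problem reduces to the sinh-Gordon equation on a flat right-angled polygon, and to functional relations among Wronskians attached to its corners. For a two-parameter family of symmetric $2n$-gons, including the quadrilateral, we derive closed integral equations for the area at any size and establish the analytic properties that they require. For general polygons we obtain integral equations under the usual assumption on zeros. The octagon and regular polygons of Alday and Maldacena are recovered when the cusps approach the boundary, with their regulator-dependent constants now fixed in closed form.

## 1. Introduction

Minimal surfaces bounded by null polygons give Wilson loops and gluon amplitudes of $\mathcal N=4$ super Yang-Mills at strong coupling [1]. Alday and Maldacena [2] studied polygons with $2n$ cusps on the boundary of $AdS_3$. They found the area for regular polygons and, using [3], for the octagon. The area for any number of cusps was later expressed through thermodynamic Bethe ansatz equations [4,5,6]. In all of these works the area is infinite. One introduces a radial cutoff, drops the terms that vanish with it, and leaves the regulator-dependent constants aside.

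If the cusps stay in the bulk, the area is finite. It then gives the classical limit of amplitudes on the Coulomb branch [7,8], and it interpolates between the flat space saddle of Gross and Manes [9] and the boundary surfaces above. Pipolo de Gioia, Pasterski and Vieira [10] recently studied the bulk quadrilateral in the Regge limit, near flat space, and numerically for equal diagonals. They posed an integrability-based solution as a goal. For large squared diagonals $S,T$ they found

$$\text{Area}=\tfrac12\log S\log T+\beta(\log S+\log T)+C,\qquad \beta=\ell-\sqrt2,\qquad \ell\equiv\log(1+\sqrt2),\tag{1.1}$$

but could only estimate $C$ numerically.

In this paper we give such a solution. The functional relations (2.9) and the area formula (3.2) hold for every $n$. For dihedrally symmetric polygons they lead to the closed equations (4.5)–(4.7), with no assumption about zeros. For general polygons they lead to (5.2), where we do assume the absence of extra zeros, as in [5]. In particular we find

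$$C=\frac{3\pi}{2}+2\ell^2-4\sqrt2\,\ell\approx1.280 .\tag{1.2}$$

We borrow several ideas. The WKB analysis and the extraction of the area from it follow [3,4,5]. Restricting the linear problem to a Schrödinger equation on the worldsheet boundary was introduced for smooth Wilson loops in [11]. The exchange of boundary arcs with cusps is familiar in flat space [9]. Our integral equations are of the general type found in [12]. The main new ingredient is a relation at each corner that links the spectral parameter to its inverse.

Section two sets up the sinh-Gordon problem and section three derives the area formula. Section four solves the symmetric polygons. Section five treats general polygons and the boundary limit, and section six contains a discussion. Two appendices contain the local estimates.

## 2. Sinh-Gordon model for cusps in the bulk

### 2.1 The problem on the disc

We set the $AdS$ radius to one and view $Y$ as an $SL(2,\mathbb R)$ matrix, with $ds^2=-\det dY$. As in [2], a minimal surface is described by a holomorphic $p(z)$ and a field $\alpha$ with

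$$\partial\bar\partial\alpha-e^{2\alpha}+|p|^2e^{-2\alpha}=0,\qquad \text{Area}=4\int d^2z\,e^{2\alpha}.\tag{2.1}$$

The first equation is the flatness condition for

$$\partial\psi=\begin{pmatrix}-\frac12\partial\alpha&\eta^{-1}e^{\alpha}\\ \eta^{-1}pe^{-\alpha}&\frac12\partial\alpha\end{pmatrix}\psi,\qquad 
\bar\partial\psi=\begin{pmatrix}\frac12\bar\partial\alpha&\eta\,\bar pe^{-\alpha}\\ \eta\, e^{\alpha}&-\frac12\bar\partial\alpha\end{pmatrix}\psi .\tag{2.2}$$

We write $\eta=e^\theta$ and $\Lambda=\eta^2$. A phase of $p$ can be absorbed in $\eta$. We use this to place the left and right problems of [2] at $\Lambda=\pm i$.

We take the worldsheet to be a disc. We require $p\,dz^2$ to be real and nonzero along the boundary, apart from $2n$ simple poles $z_j$ there. Doubling the disc shows that $p$ has $n-2$ zeros inside. Such differentials have $4n-6$ real parameters, which is the number of invariants of a null $2n$-gon in $AdS_3$.

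In the coordinate $dw=\sqrt p\,dz$ the disc is a flat polygon $P$ with right-angled *corners* at the $z_j$. A zero of order $k$ is a cone point of angle $(k+2)\pi$. The *side* $j$ runs counterclockwise from $z_j$ to $z_{j+1}$ and has length $a_j$. On it $p$ has the sign $\sigma_j=(-1)^j$, so even sides are horizontal and odd sides are vertical.

Each side will be mapped to a single cusp, so the induced metric must vanish there. In a local coordinate $z=x+iy$ with boundary $y=0$ we impose

$$\rho\equiv e^{\alpha}/|p|\simeq 2y .\tag{2.3}$$

Appendix A shows that there is a unique such solution, and that $\rho$ is smooth and odd in $y$ away from the corners.

### 2.2 The linear problem on the boundary

Define

$$\phi=\bar p^{-1/2}e^{\alpha/2}\psi_1,\qquad F=\begin{pmatrix}\phi\\ \bar\partial\phi\end{pmatrix},\qquad t=\frac{\partial^2\rho}{\rho}.\tag{2.4}$$

The function $\phi$ transforms as $(d\bar z)^{-1/2}$. Eliminating $\psi_2$ from (2.2) gives $dF=\mathcal BF$, with

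$$\mathcal B=\begin{pmatrix}0&1\\ \bar t+\Lambda\bar p&0\end{pmatrix}d\bar z+\Big(\frac p\Lambda\,\mathsf n+|p|^2\rho^2\,\mathsf m\Big)dz,\qquad
\mathsf n=\begin{pmatrix}-\rho\bar\partial\rho&\rho^2\\-(\bar\partial\rho)^2&\rho\bar\partial\rho\end{pmatrix},\quad \mathsf m=\begin{pmatrix}0&0\\1&0\end{pmatrix}.\tag{2.5}$$

This connection is regular on the sides. There $\rho=0$, $\bar\partial\rho=i$ and $\mathsf n=\mathsf m$, while $t$ takes a real value $V(x)$. Along a side we therefore have

$$\phi''=\big[V+(\Lambda+\Lambda^{-1})\,p\big]\phi ,\tag{2.6}$$

which is invariant under $\Lambda\to1/\Lambda$.

Near a corner, $p\simeq r_j/(z-z_j)$ with $\operatorname{sign}r_j=\sigma_j$. By appendix A, the only nonintegrable terms of $\mathcal B$ are the poles multiplying $\mathsf m$. Hence

$$F\simeq\exp\Big[r_j\,\mathsf m\,\big(\Lambda^{-1}\log(z-z_j)+\Lambda\log(\bar z-z_j)\big)\Big]F_0\tag{2.7}$$

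with $F_0$ constant. So $\phi$ is continuous at $z_j$, while the regular part of $\phi'$ jumps by $i\pi r_j(\Lambda-\Lambda^{-1})\phi(z_j)$.

Let $s_j$ be the solution with $F\to(0,\sqrt{2\pi|r_j|})$ at $z_j$. We define

$$T_{jk}=\langle s_j,s_k\rangle=s_js_k'-s_j's_k,\qquad A_j=T_{j,j+1}.$$

These functions are entire in $\theta$ and $i\pi$-periodic, and they obey the Plücker relations. They are real for $|\Lambda|=1$, where (2.6) and the jump are real. Each $A_j$ is even in $\theta$.

Now take a solution $\phi$ at $\Lambda$ and a solution $\tilde\phi$ at $1/\Lambda$ that agree on side $j-1$. Their jumps at $z_j$ are opposite. On side $j$ this gives

$$\phi-\tilde\phi=\kappa_j\langle\phi,s_j\rangle\,s_j,\qquad \kappa_j=2i\sigma_j\sinh2\theta .\tag{2.8}$$

Choosing $\phi=s_{j-1}$ and pairing with $s_{j+1}$, we obtain the *corner relation*

$$\boxed{\,T_{j-1,j+1}(\theta)-T_{j-1,j+1}(-\theta)=\kappa_j\,A_{j-1}A_j\,}\tag{2.9}$$

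### 2.3 Recovering the polygon

Let $\mathcal F_\pm$ be unimodular fundamental solutions at $\Lambda=\pm i$, chosen real on the boundary. The surface of [2] is $Y=\mathcal F_-^{-1}\mathcal F_+$. From (2.5),

$$dY=2i\,\mathcal F_-^{-1}\big(\bar p\,\mathsf m\,d\bar z-p\,\mathsf n\,dz\big)\mathcal F_+ .$$

This gives $ds^2=4e^{2\alpha}|dz|^2$, as required. It also shows that $Y$ takes a constant value $Y_j$ on side $j$.

The matrix $Y_j$ sends a solution at $\Lambda=i$ to the solution at $\Lambda=-i$ that agrees with it on side $j$. By (2.8),

$$U_j\equiv Y_j^{-1}Y_{j-1}=1+2\sigma_j\langle\,\cdot\,,s_j\rangle s_j .$$

Since $U_j$ is unipotent, consecutive cusps are null separated. By (2.7), $Y$ sweeps out the segment between them as $\arg(z-z_j)$ goes from $0$ to $\pi$. So the surface ends on a null polygon.

The invariants $-Y_j\cdot Y_k=\frac12\operatorname{tr}(U_k\cdots U_{j+1})$ are polynomials in the Wronskians at $\theta=i\pi/4$. In particular,

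$$S_j\equiv(Y_{j+1}-Y_{j-1})^2=4A_j(i\pi/4)^2 .\tag{2.10}$$

## 3. Computing the area

We work in the flat coordinate, where $p=1$ and $\rho=e^u$. Then $t=\partial^2u+(\partial u)^2$ and $\partial\bar\partial u=2\sinh2u$. These imply $\bar\partial t=2\partial e^{2u}$, so

$$\omega=t\,dw+2e^{2u}d\bar w\tag{3.1}$$

is closed, and the area element is $i\,d(w\omega)$.

At a corner, with $\xi=w-w(z_j)$, we have $t=3/(4\xi^2)+o(1)$. For a path $e$ between two corners we define $Z_e=\int_e dw$, and we let $I_e$ be the finite part of $\int_e\omega$. For a side we also write $I_j$ for the finite part of $\int V\,dx$.

Cut $P$ along paths between corners into cells that contain one zero each. In each cell measure $w$ from its zero, so that $w\omega$ is single valued. For $n=2$ the origin is arbitrary. We remove small neighbourhoods of the zeros and corners and take the real part of Stokes' theorem. There are four contributions.

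- A side at signed distance $h_j$ from the zero of its cell gives $h_jI_j$.
- A cut $e$ is traversed twice and gives $\operatorname{Re}(i\delta_eI_e)$. Here $\delta_e$ is the position of the zero on its right minus the position of the zero on its left.
- At a corner we write $w=w(z_j)+\xi$. The first term cancels the divergences of the adjacent integrals. The second gives $i\cdot\frac34\cdot(-\frac{i\pi}2)=\frac{3\pi}8$.
- At a zero of order $k$ we have $u\simeq-\nu\log|w|$ with $\nu=k/(k+2)$, and so $t\simeq(\frac\nu2+\frac{\nu^2}4)/w^2$. Integrating over the angle $(k+2)\pi$ gives $c_k=\frac{\pi k(3k+4)}{4(k+2)}$.

Altogether,

$$\text{Area}=\sum_jh_jI_j+\sum_{\rm cuts}\operatorname{Re}(i\delta_eI_e)+\frac{3\pi n}4+\sum_{\rm zeros}c_k .\tag{3.2}$$

The integrals in (3.2) can be read off from the Wronskians. Call a path *monotone* if $\operatorname{Re}(e^{-\theta}dw)>0$ along it. If $T_e$ is the Wronskian of its two ends, appendix B gives

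$$\log T_e=Z_ee^{-\theta}+2\theta+i\,\text{(real constant)}+\tfrac12I_ee^{\theta}+o(e^\theta),\qquad\operatorname{Re}\theta\to-\infty .\tag{3.3}$$

The behaviour at $\operatorname{Re}\theta\to+\infty$ follows from $\overline{T(\theta)}=T(-\bar\theta)$.

## 4. Symmetric polygons

Let $P$ be the $n/2$-fold cover of an $a\times b$ rectangle, branched at its centre. The even sides have length $a$ and the odd sides have length $b$. For $n=2$ this is the general rectangle. For $a=b$ it gives the regular polygons at finite size.

Write $A=A_0$, $B=A_1$, $D=T_{02}$, $\tilde D=T_{13}$ and $\kappa=\kappa_1$. A reflection of $P$ reverses the jumps at the corners, so $\tilde D(\theta)=D(-\theta)$.

### 4.1 Functional relations

We first count zeros on the boundary for $|\eta|=1$. In this case (2.2) has real solutions, with $\psi_2=\bar\psi_1$, and for these $\psi_1$ never vanishes. In terms of $\phi$ the reality condition reads $\eta\bar\phi=\rho\bar\partial\phi-\phi\bar\partial\rho$. On the boundary, $\phi$ is therefore a real function times a constant phase.

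Just inside the boundary the solution is $\phi(x)-iy\phi'(x)$, so each boundary zero advances its phase by $\pi$. The total advance follows from (2.4). The factor $\bar p^{-1/2}$ gives $(n-2)\pi$, and the change to a boundary coordinate gives $\pi$. A generic real solution thus has exactly $n-1$ zeros on the boundary. This has two consequences.

First, $s_j$ has no zero in $(z_j,z_{j+2}]$. Otherwise Sturm separation and the rotational symmetry would give a generic solution $n$ zeros. Hence $A,B,D,\tilde D$ are positive for $|\Lambda|=1$.

Second, the rotation $s_j\to s_{j+2}$ is an element of $SL(2,\mathbb R)$ of finite order. A pair of real solutions turns through $(n-1)\pi$ around the boundary, so its rotation angle is $(n-1)\pi/n$. Thus $s_{j+2}+s_{j-2}=-\gamma s_j$ with $\gamma=2\cos\frac\pi n$. By analyticity this holds for all $\theta$, and it gives $T_{03}=B-\gamma A$.

The Plücker relation and (2.9) now become

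$$D\tilde D=A^2-\gamma AB+B^2,\qquad D-\tilde D=\kappa AB,\qquad \kappa=-2i\sinh2\theta .\tag{4.1}$$

### 4.2 Location of the zeros

The zeros of $A$ are the eigenvalues of $-\partial_x^2+V$ on a side, through $\lambda=-2\cosh2\theta$. They are real and simple. They satisfy $\lambda>2$, because $s_0$ has no zero on this side at $\Lambda=-1$. So, modulo $i\pi$, all zeros of $A$ lie on $\operatorname{Im}\theta=\pi/2$. In the same way, all zeros of $B$ lie at real points $\pm\theta_k$, with $0<\theta_1<\theta_2<\cdots$.

To control $D$ in the strip $0<\operatorname{Im}\theta<\pi/2$, consider

$$W=\frac{D+\tilde D}{D-\tilde D}=\frac{D+\tilde D}{\kappa AB}.$$

It is analytic in the strip. On both edges $\tilde D=\bar D$, so $W$ is imaginary there, apart from simple poles.

At $\theta=0$ the residue of $W$ is $i$ times a positive number. At $\theta_k$ the eigenfunction has $k-1$ nodes, so the reflection symmetry gives $s_2=(-1)^ks_1$. Hence $D=\tilde D=(-1)^kA$. Since $B'(\theta_k)$ also has the sign $(-1)^k$, this residue is again $i$ times a positive number. The same holds at $-\theta_k$, because $W$ is odd. So $\operatorname{Re}W$ has nonnegative lower limit at every point of the lower edge. The upper edge is equivalent under $\theta\to i\pi/2-\theta$, $a\leftrightarrow b$.

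Far along the strip we use

$$W^2=1+4\,\frac{A^2-\gamma AB+B^2}{(\kappa AB)^2}.$$

By appendix B, $|\kappa A|$ and $|\kappa B|$ are bounded below on a sequence of cuts across the strip that pass between the zeros. So $W$ is bounded on these cuts. The Phragmén–Lindelöf principle then gives $\operatorname{Re}W>0$.

It follows that $D=\frac12\kappa AB(1+W)$ has no zeros in the strip, and that $|\tilde D/D|<1$ there. On the edges $|D|^2=A^2-\gamma AB+B^2>0$, since $\gamma<2$. Thus $D$ has no zeros in the closed strip.

### 4.3 Integral equations

Introduce

$$J(\theta)=\frac1{4\cosh\theta\,(1+\cosh\theta)},\qquad N(\theta)=\frac1{4(1+\cosh\theta)(1-i\sinh\theta)} .$$

These satisfy

$$\kappa\,J(\theta)J(\theta-\tfrac{i\pi}2)=N(\theta),\qquad N(\theta)N(-\theta)=J(\theta)^2.\tag{4.2}$$

We write

$$A=J(\theta)\,e^{2a\cosh\theta+f_A},\quad B=J(\theta-\tfrac{i\pi}2)\,e^{-2ib\sinh\theta+f_B},\quad D=N(\theta)\,e^{2a\cosh\theta-2ib\sinh\theta+f_D}.\tag{4.3}$$

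By section 4.2, $f_A$, $f_B$ and $f_D$ are analytic in closed strips of half-width $\pi/4$, centred on $\operatorname{Im}\theta=0$, $\pi/2$ and $\pi/4$ respectively. By (3.3) they decay exponentially. For $D$ we use a path from $z_0$ to $z_2$ that moves up and to the right, which is monotone throughout the closed strip.

Using (4.2), the relations (4.1) become, for real $x$,

$$\begin{aligned}
f_D(x)+f_D(-x)-2f_A(x)&=L_a(x),\\
f_D(x+\tfrac{i\pi}2)+f_D(-x+\tfrac{i\pi}2)-2f_B(x+\tfrac{i\pi}2)&=L_b(x),\\
(f_A+f_B-f_D)(x+\tfrac{i\pi}4)&=M(x),
\end{aligned}\tag{4.4}$$

where

$$\begin{aligned}
L_a&=\log\big(1-\gamma B/A+B^2/A^2\big)&&\text{at }\theta=x,\quad\text{with } B=(D-\bar D)/\kappa A,\\
L_b&=\log\big(1-\gamma A/B+A^2/B^2\big)&&\text{at }\theta=x+\tfrac{i\pi}2,\quad\text{with } A=(D-\bar D)/\kappa B,\\
M&=\log\big(1-(A^2-\gamma AB+B^2)/D^2\big)&&\text{at }\theta=x+\tfrac{i\pi}4 .
\end{aligned}\tag{4.5}$$

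All three logarithms are principal, and all three decay doubly exponentially.

After a Fourier transform, (4.4) is a linear system with a unique solution. Define $K*g(\theta)=\int\frac{g(x)\,dx}{2\pi\cosh(\theta-x)}$. The solution is

$$\boxed{\begin{aligned}
f_A(\theta)&=K*L_b(\theta)+K*M(\theta+\tfrac{i\pi}4)+K*\bar M(\theta-\tfrac{i\pi}4),\\
f_B(\theta+\tfrac{i\pi}2)&=K*L_a(\theta)+K*M(\theta-\tfrac{i\pi}4)+K*\bar M(\theta+\tfrac{i\pi}4),\\
f_D(\theta+\tfrac{i\pi}4)&=K*L_a(\theta-\tfrac{i\pi}4)+K*L_b(\theta+\tfrac{i\pi}4)+2K*\bar M(\theta).
\end{aligned}}\tag{4.6}$$

This holds for $|\operatorname{Im}\theta|\le\pi/4$, with boundary values taken from inside. It can be checked directly using $K*g(x+\frac{i\pi}2)+K*g(x-\frac{i\pi}2)=g(x)$ and $M(-x)=\bar M(x)$. Equations (4.3), (4.5) and (4.6) form a closed system.

We expand (4.6) at $\theta\to-\infty$ and compare with (3.3). Since $\log J=2\theta-2e^\theta+\cdots$, we find

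$$I_a=2a-4+\frac2\pi\int dx\,e^{-x}\big[L_b+2\operatorname{Re}(e^{i\pi/4}M)\big].$$

For $I_b$ we exchange $a\leftrightarrow b$ and replace $e^{i\pi/4}$ by $e^{-i\pi/4}$. In (3.2) there are no cuts, and $\sum h_jI_j=\frac n2(bI_a+aI_b)$. The final answer is

$$\boxed{\begin{aligned}\text{Area}={}&2n(ab-a-b)+\frac{3\pi n}4+\frac{\pi(n-2)(3n-2)}{4n}\\&+\frac n\pi\int dx\,e^{-x}\Big[aL_a+bL_b+2\operatorname{Re}\big((ae^{-i\pi/4}+be^{i\pi/4})M\big)\Big].\end{aligned}}\tag{4.7}$$

The squared diagonals are $S=4A(i\pi/4)^2$ and $T=4B(i\pi/4)^2$. The third term of (4.7) is the regular polygon result of [2].

### 4.4 Limits of the quadrilateral

We now set $n=2$.

**Large size.** The integral in (4.7) vanishes as $a,b\to\infty$. From (4.3), $\log S=2\sqrt2\,a-2\ell$, and similarly for $T$. Inserting this in $4(ab-a-b)+\frac{3\pi}2$ gives (1.1). The value of $\beta$ agrees with [10], and $C$ is given by (1.2).

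The numerical estimate in [10] is $C\simeq1.45$, which is higher than ours. It was read off at $S=T\lesssim300$, where the difference is about $1.5\%$ of the area, and its authors note its limited precision. The new input in (1.2) is the constant $3\pi/2$, which the next limit checks independently.

**Small size.** As $a,b\to0$, the equation for $\rho$ becomes the Liouville equation and $t$ becomes holomorphic. Reflection in the sides and the behaviour at the corners give $t=\frac34\wp(w)$, with periods $a$ and $ib$. Legendre's relation then gives $bI_a+aI_b=-3\pi/2$. So (3.2) tends to zero, as it must.

**Regge limit.** For $b\to\infty$ the solution depends on one coordinate, and $V=2\cosh2u-u'^2/4$ is constant. Writing $V=q^{1/2}+q^{-1/2}$ and integrating, we find

$$a=q^{1/4}\mathbf K(q),\qquad \frac{\text{Area}}b=4q^{-1/4}\big(\mathbf K(q)-\mathbf E(q)\big),\qquad\log T\simeq2b\sqrt V,$$

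where $\mathbf K,\mathbf E$ are complete elliptic integrals. Hence $\text{Area}/\log T=2(\mathbf K-\mathbf E)/\sqrt{1+q}$, which is the result of [10]. Expanding around $q=1$ gives

$$\text{Area}/b=4a-4+(64a-16)e^{-4a}+\cdots .\tag{4.8}$$

This tests the integral equations. At leading order $L_a\simeq B^2/A^2$, with $B\simeq\sin(2bx)/2x$ and $A(0)\simeq e^{2a}/8$. Its contribution to (4.7) is $64ab\,e^{-4a}$. Also $M\simeq-(\kappa A)^{-2}\simeq\coth^2\frac\theta2\,e^{-4a\cosh\theta}$. In the term proportional to $b$ only the half residue at $\theta=0$ survives, and it gives $-16b\,e^{-4a}$. Both coefficients in (4.8) are reproduced.

## 5. General polygons

### 5.1 Integral equations

Now let the zeros of $p$ be simple and in generic position. Put $\vartheta=\operatorname{Im}\theta$. When $\vartheta$ is not a multiple of $\pi/2$, every second corner is a local extremum of $\operatorname{Re}(e^{-i\vartheta}w)$. We call these $n$ corners *dominant*.

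The straight lines in the direction $e^{i\vartheta}$, continued along the boundary to dominant corners, give the WKB triangulation of [3]. It consists of $2n-3$ monotone paths, with one zero in each triangle. To these we add the $n$ sides that make an angle less than $\pi/4$ with $e^{i\vartheta}$. The resulting $3n-3$ paths form a basis for the periods between corners. Indeed, the three periods of a triangle fix its vertices relative to its zero, and each remaining side is a difference of two basis paths.

For a path in the basis we write

$$T_e=\pm\,G_e(\theta)\exp\big(Z_ee^{-\theta}+\bar Z_ee^\theta+f_e\big).\tag{5.1}$$

For a side, $G_e=J(\theta-\frac{i\pi q}2)$ with $q$ the integer nearest to $2\vartheta/\pi$. For the other paths, $G_e=N(\theta-\frac{i\pi q}2)$ with $q=\lfloor2\vartheta/\pi\rfloor$. By appendix B the sign can be chosen so that $f_e\to0$ at large $|\operatorname{Re}\theta|$. We extend $f_e$ linearly to all paths. Shifting $\theta$ by $i\pi$ reverses every basis path, so $f_e(\theta+i\pi)=-f_e(\theta)$.

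The basis changes on finitely many lines $\mathcal C$ of constant $\vartheta$. They are of three kinds.

1. At $\vartheta=\pi/4$ mod $\pi/2$ the horizontal and vertical sides are exchanged. For each nondominant corner $j$, (2.9) gives
$$\frac{\kappa_jA_{j-1}A_j}{T_{j-1,j+1}}=1-\frac{T_{j-1,j+1}(-\theta)}{T_{j-1,j+1}(\theta)} .$$

2. At $\vartheta=0$ mod $\pi/2$ each dominant corner $i$ is replaced by its neighbour $i'$ along the side perpendicular to $e^{i\vartheta}$. Let $i''$ be the other neighbour of $i'$. Expanding $s_{i'}$ in $s_i$ and $s_{i''}$ gives
$$\frac{T_{i'k'}\,T_{i''i}\,T_{k''k}}{T_{ik}\,T_{i''i'}\,T_{k''k'}}=\frac1{T_{ik}}\Big\langle s_i+\frac{T_{i'i}}{T_{i''i'}}s_{i''}\,,\ s_k+\frac{T_{k'k}}{T_{k''k'}}s_{k''}\Big\rangle .$$

3. When a segment joining two zeros is parallel to $e^{i\vartheta}$, a diagonal $e$ flips to $e'$ inside a quadrilateral with sides $e_1,\dots,e_4$. With the signs in (5.1) removed, the Plücker relation is
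$$\frac{T_eT_{e'}}{T_{e_1}T_{e_3}}=1+\frac{T_{e_2}T_{e_4}}{T_{e_1}T_{e_3}} ,$$
where $T_{e_1}T_{e_3}$ is the larger product.

In each case the periods on the left cancel. The prefactors $G_e$ also cancel, by (4.2). So the logarithm of the right side is the jump $\Delta_{\mathcal C}f$, for increasing $\vartheta$, of the path that enters the basis. Paths that stay in the basis have no jump. By (3.3), each right side tends to one doubly exponentially along its line.

The basis Wronskians have no zeros at large $|\operatorname{Re}\theta|$. We now **assume** that they have none anywhere in their strips. This is the analogue of what section 4.2 established for symmetric polygons. Cauchy's formula then gives

$$\begin{aligned}
f_e(\theta)&=\sum_{\mathcal C}\int_{\mathcal C}\frac{d\theta'}{2\pi i}\,\frac{\Delta_{\mathcal C}f_e(\theta')}{\sinh(\theta'-\theta)},\\
I_e&=I_e^0+\frac2{\pi i}\sum_{\mathcal C}\int_{\mathcal C}d\theta'\,e^{-\theta'}\Delta_{\mathcal C}f_e(\theta').
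\end{aligned}\tag{5.2}$$

The sums run over the lines with $0\le\operatorname{Im}\theta'<\pi$. Expanding $J$ and $N$ shows that $I_e^0$ is the period of $2\,d\bar w$ on the polygon obtained by moving every side of $P$ inward by one unit.

The system (5.2) is closed. On a line of the first kind, the two adjacent bases together triangulate the $2n$-gon, so the Plücker relations give every $T_{jk}$. On a line of the second kind, (2.9) supplies the missing sides. The third kind involves only basis elements. The area then follows from (3.2), and the kinematics from section 2.3.

### 5.2 The boundary limit and the octagon

Let all sides recede at comparable rates, with the periods between the zeros held fixed. The jumps of the first two kinds vanish exponentially. Those of the third kind remain, and they give the equations of [3,5].

The terms $I_e^0$ contribute to (3.2) four times the mixed area of $P$ and the shrunken polygon. Therefore

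$$\text{Area}=4\,\text{Area}(P)-2\,\text{Perimeter}(P)+\frac{3\pi n}4+A_{Sinh}+o(1).\tag{5.3}$$

Here $A_{Sinh}$ collects the $c_k$ and the contributions of the flips.

For the octagon, the zeros of $z^2-m$ are a flat distance $\pi|m|/2$ apart. There is one flip, with jump $\log(1+e^{-2\pi|m|\cosh x})$, and one cut, with $|\delta_e|=\pi|m|/2$. Equations (3.2) and (5.2) give

$$A_{Sinh}=\frac{7\pi}6+|m|\int dx\,\cosh x\,\log\big(1+e^{-2\pi|m|\cosh x}\big).$$

This is the result of [2]. At finite size, (5.2) extends it from two cross ratios to all ten invariants of the bulk octagon.

Finally, (2.10) gives $a_j=(\log S_j+2\ell)/2\sqrt2$ in this limit. The cutoff region of [2] has sides of length $\log S_j/2\sqrt2$, where $S_j$ is their $d^2_{j-1,j+1}/\mu^2$. The displacement of a side between the two regions is fixed by the local solution near that side, so it is the same for all sides. It must then equal $\ell/2\sqrt2$.

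Inserting this in (5.3), with $A_{BDS}$ and the remainder function $R$ as defined in [2], we obtain

$$\text{Area}=\sum_j\Big[\tfrac18\log^2S_j+\tfrac\beta2\log S_j+\tfrac C4\Big]+A_{BDS}+R+o(1).\tag{5.4}$$

This fixes, for the Coulomb branch regulator, both the single logarithm and the constant per cusp that were left open in [2].

## 6. Conclusions and discussion

We have extended the solution of the $AdS_3$ null polygon problem to cusps at finite positions in the bulk. The small solutions at infinity are replaced by solutions attached to the corners of a flat polygon, and the relation (2.9) closes the system. For symmetric polygons, including the quadrilateral of [10], the area at any size is (4.7).

Some points remain open. For general polygons we have not proved the absence of zeros assumed in (5.2), and it may fail for extreme shapes. There can be only finitely many such zeros, and each would add the usual $\log\tanh$ source term. We have shown that the surface solves the integral equations, but not that their solution is unique. As in [2,5], the kinematics is an output, and we have not proved that the map from flat polygons to null polygons is a bijection.

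Our checks are all analytic. A numerical solution of (4.6) could be compared directly with the curve in [10]. It would also be interesting to continue the equations to timelike $S$, and to find the analogue of (2.9) in $AdS_5$.

## Appendix A. The solution near the boundary

On the unit disc choose $\rho_0$ equal to $1-|z|^2$ near the boundary. Choose it so that $\log(|p|\rho_0)$ is smooth inside and strictly subharmonic near the zeros of $p$. With $\rho=\rho_0e^v$, (2.1) becomes

$$\partial\bar\partial v=|p|^2\rho_0^2e^{2v}-\rho_0^{-2}e^{-2v}-\partial\bar\partial\log(|p|\rho_0).$$

The right side increases with $v$. Since the poles are simple, $|p|\rho_0$ is bounded. Large positive and negative constants are therefore super- and subsolutions, and a bounded solution exists.

Near the boundary, in a half-plane coordinate with $\rho=2ye^v$, the equation is

$$\nabla^2v=\frac{1-e^{-2v}}{y^2}+16|p|^2y^2e^{2v}.$$

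The last term is bounded, even at the corners. The barrier $y$ gives $v=O(y)$. The linear part of the equation is then $\nabla^2-2/y^2$, and the barrier $y^{2-\epsilon}$ gives $v=O(y^{2-\epsilon})$ uniformly. Uniqueness follows from the maximum principle.

Away from the corners, put $v=y^2g$. Then $g_{xx}+g_{yy}+4g_y/y$ equals a smooth function of $x$, $y^2$ and $g$. This operator is the Laplacian on $\mathbb R\times\mathbb R^5$. The singularity $g=O(y^{-\epsilon})$ is therefore removable, and $g$ is smooth and even in $y$.

Rescaling this estimate at distance $d$ from a corner gives $\bar\partial\rho=i+O(d^{2-\epsilon})$ and $t=O(d^{-\epsilon})$. The remainder in $\mathcal B$ is thus integrable, even after multiplication by logarithms, which justifies (2.7).

In the flat coordinate, $z-z_j\propto\xi^2(1+O(\xi^2))$. Under this change $t$ acquires the Schwarzian term $-\frac12\{z,\xi\}$, so $t=3/(4\xi^2)+O(|\xi|^{2-2\epsilon})$.

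## Appendix B. Asymptotics of the Wronskians

Take $\eta\to\infty$ in the flat coordinate, and divide the second component of $F$ by $\eta$. With $\tau_1$ the first Pauli matrix, (2.5) becomes

$$\mathcal B=\eta\,\tau_1\,d\bar w+\eta^{-1}\big(\bar t\,\mathsf m\,d\bar w+\rho^2\tau_1\,dw\big)+O(\eta^{-2}).$$

The coefficients are smooth up to the sides. Along a monotone path the growing solution is stable, and

$$d\log\phi=\eta\,d\bar w+\frac{\bar\omega}{2\eta}+O(\eta^{-2}).$$

Near a corner, $\bar\partial^2\phi\simeq(\eta^2+3/4\bar\xi^2)\phi$. With the normalization of section 2.2, and with $\mathcal I_1$ the modified Bessel function,

$$s_j\simeq\frac{\sqrt\pi}\eta\,\bar\xi^{1/2}\,\mathcal I_1(\eta\bar\xi)\simeq(2\eta^3)^{-1/2}e^{\eta\bar\xi}\Big(1-\frac3{8\eta\bar\xi}\Big).$$

The last factor turns the integral of $\bar\omega$ into its finite part. The Wronskian of the solutions coming from the two ends is therefore a phase times

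$$\eta^{-2}\exp\Big(\eta\bar Z_e+\frac{\bar I_e}{2\eta}+o(\eta^{-1})\Big).$$

For a side the phase is one, if $\theta$ is measured from the direction of the side. For two dominant corners the local coordinates $\xi$ differ by a sign, and the weight $-\frac12$ of $\phi$ gives $\pm i$. These phases match the asymptotics of $J$ and $N$. Complex conjugation gives (3.3).

Near the line where the exponent of a side is imaginary, both exponentials of $\mathcal I_1$ must be kept. Then $\kappa A_j$ behaves as a sine of large argument. It is bounded away from zero between its zeros, as used in section 4.2.

## References

[1] L. F. Alday and J. Maldacena, arXiv:0705.0303.

[2] L. F. Alday and J. Maldacena, *Null polygonal Wilson loops and minimal surfaces in Anti-de-Sitter space*, arXiv:0904.0663.

[3] D. Gaiotto, G. W. Moore and A. Neitzke, arXiv:0807.4723 and arXiv:0907.3987.

[4] L. F. Alday, D. Gaiotto and J. Maldacena, arXiv:0911.4708.

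[5] L. F. Alday, J. Maldacena, A. Sever and P. Vieira, arXiv:1002.2459.

[6] Y. Hatsuda, K. Ito, K. Sakai and Y. Satoh, arXiv:1002.2941.

[7] L. F. Alday, J. M. Henn, J. Plefka and T. Schuster, arXiv:0908.0684.

[8] L. F. Alday, E. Armanini, K. Häring and A. Zhiboedov, arXiv:2510.19909.

[9] D. J. Gross and J. L. Manes, Nucl. Phys. B 326, 73 (1989); J. McGreevy and A. Sever, arXiv:0710.0393.

[10] L. Pipolo de Gioia, S. Pasterski and P. Vieira, *From Gross-Manes to Alday-Maldacena*, arXiv:2608.20599.

[11] M. Kruczenski, arXiv:1406.4945; A. Irrgang and M. Kruczenski, arXiv:1507.02787.

[12] C. Destri and H. J. de Vega, arXiv:hep-th/9407117; S. L. Lukyanov and A. B. Zamolodchikov, arXiv:1003.5333.
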